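# Sharp homotopy formulas for $\bar\partial$ on $a_q$ domains with $C^2$ boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every $a_q$ domain with $C^2$ boundary in a complex manifold we construct a $\bar\partial$-homotopy formula in degree $q$. Its operators gain $1/2$ derivative simultaneously in Hölder–Zygmund, Sobolev and Besov spaces of every real order. The estimates are uniform under $C^2$-small perturbations of the domain. This solves a problem of Gong and Shi. We also show that the gain $1/2$ is optimal and that condition $a_q$ is necessary.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n\ge2$, let $V\to X$ be a holomorphic vector bundle of positive rank, and let $1\le q\le n-1$. Let $M=\{\rho<0\}\Subset X$, where $\rho\in C^2$, $bM=\{\rho=0\}\ne\emptyset$, and $d\rho\neq0$ on $bM$. The domain satisfies **condition $a_q$** if at each boundary point the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues. These alternatives split $bM$ into two disjoint compact sets, the *convex part* $b^+M$ and the *concave part* $b^-M$.

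A form of degree $k$ means a $V$-valued $(0,k)$-form. A *scale* $(\mathcal X^s)_{s\in\mathbb R}$ is one of the families
$$B^s_{p,b}\quad(1\le p,b\le\infty),\qquad H^{s,p}\quad(1<p<\infty).$$
This includes the Hölder–Zygmund scale $\Lambda^s=B^s_{\infty,\infty}$.

Fix an open set $X_0$ with $M\Subset X_0\Subset X$. Use fixed charts to define norms of forms supported in $\overline{X_0}$. For $M'\Subset X_0$, let $\mathcal X^s(M')$ be the space of their restrictions, with the quotient norm. Let $\mathcal D^k(M')=\bigcup_sH^{s,2}(M')$ be the space of extendible distributional forms of degree $k$. A **$\delta$-perturbation** of $M$ is a set $M'=\{z\in X_0:\rho'(z)<0\}$ with $\|\rho'-\rho\|_{C^2(\overline{X_0})}<\delta$.

### Previous results

For smooth $a_q$ domains, $1/2$-estimates follow from the $\bar\partial$-Neumann theory [BGS]. For boundaries of finite smoothness, the best higher-order results I know are these.

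* Gong [G] solves $\bar\partial u=f$ with $u\in\Lambda^{r+1/2}$ for exact $f\in\Lambda^r$, $r>1$. A $C^2$ boundary suffices if $q=1$ or $b^-M=\emptyset$. Otherwise more smoothness is required.
* Gong and Shi [GS1] obtain a homotopy formula with gain $\Lambda^r\to\Lambda^{r+1/2}$, $r>0$, when both $a_q$ and $a_{q+1}$ hold and $b^-M\in\Lambda^{r+5/2}$. Their Problem 1.4 asks whether condition $a_q$ and a $C^2$ boundary suffice for all $r>0$.
* Gong and Shi [GS2, Theorem 1.1] obtain the formula under $a_q$ alone, for $q\le n-2$, $r>0$ and $bM\in\Lambda^{r+3}$. They leave open the stability of the constants under perturbation of $M$.
* Yao [Y] obtains $1/2$-estimates of all real orders on $C^2$ strongly pseudoconvex domains in $\mathbb C^n$, and on a class of $C^{1,1}$ convexifiable domains. Negative Levi eigenvalues are not allowed there.

### New results

**Theorem A.** *Let $M$ be an $a_q$ domain with $C^2$ boundary. There is $\delta>0$ such that on every $\delta$-perturbation $M'$, including $M$ itself, there are linear operators $P_k:\mathcal D^k(M')\to\mathcal D^{k-1}(M')$, $k=q,q+1$, and a projection $\mathcal H$ with the following properties.*

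1. *For every $f\in\mathcal D^q(M')$,*
$$f=\bar\partial P_qf+P_{q+1}\bar\partial f+\mathcal Hf .$$
2. *For every scale and every $s\in\mathbb R$ there is a constant $C$, independent of $M'$, with*
$$\|P_kg\|_{\mathcal X^{s+1/2}(M')}\le C\|g\|_{\mathcal X^s(M')},\qquad k=q,q+1.$$
3. *We have $\mathcal Hf=\sum_i\ell_i(f)h_i$, a finite sum, with $h_i,\ell_i$ independent of $M'$. The $h_i$ are smooth $\bar\partial$-closed forms on a fixed neighbourhood of $\overline M$, and their classes form a basis of the Dolbeault group $H^q(M',V)$. The functionals $\ell_i$ vanish on exact forms, are continuous on every $\mathcal X^s$, and depend only on the restriction of $f$ to a fixed open set relatively compact in $M$.*

In particular $\mathcal H=0$ when $H^q(M,V)=0$, which solves [GS1, Problem 1.4]. Compared with [GS2], the boundary regularity drops from $\Lambda^{r+3}$ to $C^2$. One pair of operators serves all real orders and all scales, the degree $q=n-1$ is included, and the constants are stable.

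**Theorem B.** *Let $M$ be any domain with $C^2$ boundary as above, and let $r,\eta>0$ and $\sigma\ge1/2$. Suppose that $f=\bar\partial P_qf+P_{q+1}\bar\partial f+\mathcal Hf$ for all $f\in C^\infty(\overline M)$ of degree $q$, where $P_q,P_{q+1}:\Lambda^r\to\Lambda^{r+\sigma}$ and $\mathcal H:\Lambda^r\to\Lambda^{r+\eta}$ are bounded. Then $\sigma=1/2$ and $M$ satisfies $a_q$.*

### Method

Locally, we write $f=\vartheta*f+\sum_j\phi_j*\psi_j*f$, with kernels supported in a cone. Between the two convolutions we insert an integral homotopy operator $T_j$ adapted to the scale $2^{-j}$. Convolutions commute with $\bar\partial$, so $\sum_j\phi_j*T_j(\psi_j*f)$ is again a homotopy operator, up to a smoothing error. Estimates of every order then follow from one estimate of fixed order for $T_j$. For this reason two derivatives of $\rho$ suffice.

The cone-supported kernels are due to Rychkov [R]. They were brought into $\bar\partial$ theory, together with their antiderivatives, by Shi and Yao [SY]. The Leray maps and the bumping argument are classical [HL]. The use of the Riesz decomposition follows Polyakov [P], [GS2] and [Y]. Lemma 6 is a short form of a rearrangement in [GS2, §6]. The proof of Theorem B is modelled on Hörmander's scaling argument for the basic $L^2$ estimate [H].

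## 2. Tools

### Standard facts

We use the usual embeddings
$$B^s_{p,1}\subset\mathcal X^s\subset B^s_{p,\infty},\qquad H^{s+n+1,2}(M')\subset\mathcal X^s(M')\subset H^{s-n-1,2}(M'),$$
whose constants do not depend on $M'$. On a $C^2$ domain, $\bigcap_sH^{s,2}=C^\infty(\overline M)$, and this space is dense in each $H^{s,2}$.

Let $\mathcal S_0$ be the space of Schwartz functions on $\mathbb C^n$ all of whose moments vanish. Write $\eta_j=2^{2nj}\eta(2^j\,\cdot)$. Let $Y=\ell^b(L^p)$ for the scale $B^s_{p,b}$, and $Y=L^p(\ell^2)$ for $H^{s,p}$. For $\eta\in\mathcal S_0$, real $s,\tau$, and $j\ge1$,
$$\|(2^{js}\eta_j*f)_j\|_Y\lesssim\|f\|_{\mathcal X^s},\qquad \Big\|\sum_j\eta_j*g_j\Big\|_{\mathcal X^s}\lesssim\|(2^{js}g_j)_j\|_Y, \tag{1}$$
$$\|\eta_j*u\|_{B^s_{p,1}}\lesssim2^{j(s-\tau)}\|u\|_{B^\tau_{p,\infty}}. \tag{2}$$
These are the standard consequences of almost orthogonality and the inequalities of Young and Fefferman–Stein; see [T], [R].

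We also use the Andreotti–Grauert invariance theorem ([AG]; [HL, §§12, 15], applied to the convex and concave parts in turn).

**(AG)** *If $M$ is a $C^2$ $a_q$ domain and $M_t=\{z\in X_0:\rho<t\}$, then restriction $H^q(M_t,V)\to H^q(M_{t'},V)$ is bijective for all $t'<t$ sufficiently close to $0$.*

### Kernels supported in a cone

Let $e$ be the unit vector in the direction of $x_n=\operatorname{Re}z_n$, and put
$$\Gamma=\{y\in\mathbb C^n:\ y\cdot e\ge\max(10,|y|/2)\}.$$

**Lemma 1.** *There are $\vartheta\in\mathcal S$ and $\phi,\psi,\phi^1,\dots,\phi^{2n}\in\mathcal S_0$, all supported in $\Gamma$, and vectors $e_1,\dots,e_{2n}$, such that*
$$f=\vartheta*f+\sum_{j\ge1}\phi_j*\psi_j*f\quad(f\in\mathcal S'),\qquad \phi=\sum_k\partial_{e_k}^4\phi^k .$$

*Proof.* There is $g\in\mathcal S(\mathbb R)$ supported in $[1,\infty)$ with $\int g=1$ and all higher moments zero [R, §4]. Choose a real basis $e_1,\dots,e_{2n}$ in $\Gamma$. Put $\alpha(\sum t_ke_k)=c\prod g(t_k)$, normalized so that $\int\alpha=1$, and let $\beta=\alpha_{-1}$ be its dilate. Both Fourier transforms equal $1$ to infinite order at $0$. Set
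$$\phi=\alpha-\beta,\qquad\psi=3(\alpha+\beta)-2(\alpha*\alpha+\alpha*\beta+\beta*\beta),\qquad\vartheta=3\alpha*\alpha-2\alpha*\alpha*\alpha .$$
These functions are supported in $\Gamma$, and $\phi,\psi\in\mathcal S_0$. Since $\phi*\psi=\vartheta-\vartheta_{-1}$ and $\int\vartheta=1$, the series telescopes to $f$.

Changing one factor at a time writes $\phi$ as a sum of $2n$ tensor products, the $k$-th of which has the factor $g(t_k)-\frac12g(t_k/2)$. This factor is Schwartz, is supported in $[1,\infty)$, and has all moments zero. Its fourth primitive from $-\infty$ has the same three properties. This defines $\phi^k$. ∎

## 3. Integral formulas at one scale

In §§3–6, $M$ satisfies $a_q$. In §§3–4, all constants are independent of the $\delta$-perturbation $M'$ once $\delta$ is small.

### The Leray map

Fix a point of $b^\pm M$. Call a degree $k$ **good** if $k\ge q$ in case $+$, and if $k\le q$ in case $-$.

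Put $\varrho=\rho\pm C_0\rho^2$ with $C_0$ large. At the given point, its complex Hessian $\mathcal L$ has at least $n-q+1$ positive eigenvalues in case $+$, and at least $q+2$ negative ones in case $-$. Trivialize $V$, and take holomorphic coordinates centred at the point with $d\varrho(0)=dx_n$. There is a Hermitian matrix $N$ with
$$\pm\mathcal L+N>0,\qquad \operatorname{rank}N\le\begin{cases}q-1&\text{in case }+,\\ n-q-2&\text{in case }-.\end{cases}$$
Put $a_{kl}=\partial_{z_k}\partial_{z_l}\varrho(0)$.

Cutting off $\varrho-x_n$ outside a small ball, we may assume that $\varrho\in C^2(\mathbb C^n)$, that $\nabla^2\varrho$ is bounded, and that
$$|\nabla\varrho-e|<1/4. \tag{3}$$
For $\rho'$ we use the same $C_0$, coordinates, cutoff and matrices $N,(a_{kl})$. We again call the resulting function $\varrho$. Then (3) persists, and $M'\cap U=\{\varrho<0\}\cap U$ on a small fixed ball $U$ about $0$.

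Let $j\ge1$ and $\epsilon=2^{-j}$. Let $\varrho^\epsilon$ be a mollification of $\varrho$ at scale $\gamma\sqrt\epsilon$, where $\gamma>0$ is small and fixed. Then
$$|\nabla\varrho^\epsilon-\nabla\varrho|\le C\gamma\sqrt\epsilon,\qquad|\nabla^m\varrho^\epsilon|\le C_{m,\gamma}\,\epsilon^{1-m/2}\quad(m\ge2). \tag{4}$$
With $v=\zeta-z$, define
$$w_k=\sum_lN_{kl}\bar v_l+\begin{cases}2\,\partial_k\varrho^\epsilon(\zeta)-\sum_la_{kl}v_l&\text{in case }+,\\ 2\,\partial_k\varrho^\epsilon(z)+\sum_la_{kl}v_l&\text{in case }-,\end{cases}\qquad\Phi=\langle w,v\rangle=\sum_kw_kv_k,$$
where $\partial_k$ is the $k$-th holomorphic derivative.

With $\varrho$ in place of $\varrho^\epsilon$, Taylor's formula at $\zeta$ (case $+$) or at $z$ (case $-$) gives $\operatorname{Re}\Phi=\varrho(\zeta)-\varrho(z)+(\pm\mathcal L+N)(v)$, up to an error. The error is an arbitrarily small multiple of $|v|^2$ when $U$ and $\delta$ are small. Mollification changes $\Phi$ by at most $C\gamma\sqrt\epsilon|v|$. So for small $\gamma$ there is $c>0$ with
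$$\operatorname{Re}\Phi\ge\varrho(\zeta)-\varrho(z)+c|v|^2-\epsilon\qquad(z,\zeta\in U). \tag{5}$$

### The homotopy operator

Put
$$\omega_0=\frac{\langle\bar v,d\zeta\rangle}{2\pi i|v|^2},\qquad\omega_1=\frac{\langle w,d\zeta\rangle}{2\pi i\,\Phi}.$$
With $\bar\partial=\bar\partial_{z,\zeta}$, set
$$\Omega^\nu=\omega_\nu\wedge(\bar\partial\omega_\nu)^{n-1}\quad(\nu=0,1),\qquad\Omega^{01}=\omega_0\wedge\omega_1\wedge\sum_{l=0}^{n-2}(\bar\partial\omega_0)^{n-2-l}\wedge(\bar\partial\omega_1)^l .$$
Write $[\Omega]g=\int_\zeta\Omega\wedge g(\zeta)$ for fibre integration, and let $\mathcal B=[\Omega^0]$.

We use two classical identities [CS, §11.1]. First, $g=\bar\partial\mathcal Bg+\mathcal B\bar\partial g$ for compactly supported $g$. Second, $\bar\partial\Omega^{01}=\Omega^0-\Omega^1$ where $\Phi\ne0$.

Define
$$\Sigma_i=\{-2^{1-i}\le\varrho<-2^{-i}\}\quad(i\in\mathbb Z),\qquad D_j=\{\varrho<-4\epsilon\}=\bigcup_{i\le j-2}\Sigma_i .$$
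Let $\chi_j=\chi(2^j\varrho)$, where $\chi$ is smooth, equals $1$ near $(-\infty,-2]$ and vanishes near $[-1,\infty)$. For $f$ supported in $U$, put
$$R_jf=[\Omega^{01}](\bar\partial\chi_j\wedge f),\qquad T_jf=\mathcal B(\chi_jf)+R_jf.$$

Let $f\in C_c^\infty(U)$ and $g=\bar\partial\chi_j\wedge f$. Consider any open set of $z\in U$ for which $\Phi(z,\cdot)\neq0$ on $\operatorname{supp}g$. There the second identity gives $\mathcal Bg=\bar\partial[\Omega^{01}]g-[\Omega^{01}]\bar\partial g+[\Omega^1]g$. Applying the first identity to $\chi_jf$, we obtain
$$\chi_jf=\bar\partial T_jf+T_j\bar\partial f+[\Omega^1](\bar\partial\chi_j\wedge f). \tag{6}$$

If $f$ has degree $k\le n-1$, the relevant component of $\Omega^1$ is a constant multiple of $\Phi^{-n}\Xi_k$, where
$$\Xi_k=\langle w,d\zeta\rangle\wedge\langle\bar\partial_zw,d\zeta\rangle^k\wedge\langle\bar\partial_\zeta w,d\zeta\rangle^{n-1-k}.$$
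For $k=n$ the last term of (6) is absent. In case $+$, the forms $\bar\partial_zw_l$ span a space of dimension at most $q-1$. In case $-$, the forms $\bar\partial_\zeta w_l$ span a space of dimension at most $n-q-2$. Hence $\Xi_k=0$ in good degrees, and (5) and (6) give
$$f=\bar\partial T_jf+T_j\bar\partial f\quad\text{on }D_j\cap U,\ \text{ in good degrees.} \tag{7}$$

Fix a ball $U_1$ about $0$ with $2U_1\Subset U$, and $\kappa\in C_c^\infty(U)$ with $\kappa=1$ on $2U_1$.

**Lemma 2.** *We have $\|T_jf\|_{L^\infty(D_j\cap U)}\le C\|f\|_\infty$. For $i\le j-2$ and $1\le p\le\infty$,*
$$\|2^{-4j}\nabla^4(\kappa R_jf)\|_{L^p(\Sigma_i)}\le C\,2^{-j/2}\,2^{-(j-i)/2}\|f\|_{L^p(\Sigma_j)} . \tag{8}$$

*Proof.* Let $z\in\Sigma_i\cap U$, $\zeta\in\Sigma_j\cap U$ and $t=2^{-i}$, so that $4\epsilon\le t\le C$. By (5), $\operatorname{Re}\Phi\ge t/4+c|v|^2$. Also $\Phi=2\langle\partial\varrho(x),v\rangle+O(\epsilon+|v|^2)$, both for $x=z$ and for $x=\zeta$. Thus
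$$t+|v|^2+|\langle\partial\varrho(x),v\rangle|\lesssim|\Phi|\lesssim|v|,\qquad x\in\{z,\zeta\}. \tag{9}$$

Each coefficient of $\Omega^{01}$ is a sum of products of three factors: a smooth homogeneous function of $v\neq 0$ of degree $3-2n+2l$, a polynomial in $w$ and $\nabla w$, and $\Phi^{-l-1}$. Let $\lambda=|\Phi|^{-1}+\epsilon^{-1/2}$. By (4) and (9), for $m\ge0$,
$$|v|^{-1}\lesssim\lambda,\qquad|\nabla^mw|+|\nabla^{m+1}w|\lesssim\lambda^m,\qquad|\nabla^m\Phi|\lesssim|\Phi|\lambda^m.$$
Since $|v|^2\lesssim|\Phi|$, it follows that
$$|\nabla_z^m\Omega^{01}|\lesssim|\Phi|^{-1}|v|^{3-2n}\big(|\Phi|^{-m}+\epsilon^{-m/2}\big).$$
The same bound holds for $\kappa(z)\Omega^{01}$.

Fix one of the two variables, call it $x$, and integrate in the other over a level set of $\varrho$ in $U$. Choose unitary coordinates $v=(v',v_n)$ in which $\nabla\varrho(x)$ points along $\operatorname{Re}v_n$. By (3), the level set is a uniformly Lipschitz graph over $(v',\operatorname{Im}v_n)$. Using (9) and polar coordinates in $v'\in\mathbb C^{n-1}$,
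$$\int|\Phi|^{-1-m}|v|^{3-2n}\,d\sigma\lesssim\int_0^C\!\!\int_0^C\frac{dy\,du}{(t+y+u^2)^{1+m}}\lesssim\begin{cases}1,&m=0,\\ t^{1/2-m},&m\ge1.\end{cases}$$

Now $|\bar\partial\chi_j|\lesssim\epsilon^{-1}$, and the values of $\varrho$ on $\Sigma_j$ and $\Sigma_i$ fill intervals of lengths $\epsilon$ and $t$. The coarea formula with $m=0$, together with the local integrability of $\Omega^0$, gives the first assertion. With $m=4$, both integrals in Schur's test for the operator in (8) are at most
$$C\epsilon^4\cdot\epsilon^{-1}\cdot t\,(t^{-7/2}+\epsilon^{-2})\lesssim\epsilon\,t^{-1/2}=2^{-j/2}2^{-(j-i)/2}.\qquad∎$$

The following local solvability statement will be used to identify the cohomology.

**Lemma 3.** *There is a ball $U_0\subset U_1$ about $0$, independent of $M'$, with the following property. Every closed $f\in C^\infty(\overline{M'})$ of degree $q$ equals $\bar\partial u$ on $M'\cap U_0$ for some $u\in L^2(M'\cap U_0)$.*

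*Proof.* Extend $f$ smoothly and put $g=\bar\partial(\kappa f)$. Then $g=0$ on $M'\cap2U_1$. By (5), if $U_0$ and $\delta$ are small and $j$ is large, then $\operatorname{Re}\Phi\ge c_1>0$ for $z\in U_0$ and $\zeta\in\operatorname{supp}(\bar\partial\chi_j\wedge g)$. So the forms $T_jg$ are defined and uniformly bounded on all of $U_0$. By (6),
$$\bar\partial T_jg=-[\Omega^1](\bar\partial\chi_j\wedge g)\quad\text{on }U_0.$$

We claim that the right side vanishes. In case $+$ this holds because $q+1$ is good. In case $-$, the form $\bar\partial_\zeta\Phi$ lies in the span of the $\bar\partial_\zeta w_l$, and $\bar\partial_zw$ does not depend on $\zeta$. The rank bound therefore gives $\bar\partial_\zeta(\Phi^m\Xi_{q+1})=0$ for every integer $m\ge0$. Since $\bar\partial\chi_j\wedge g=-\bar\partial(\bar\partial\chi_j\wedge\kappa f)$, Stokes' theorem yields
$$\int_\zeta\Phi^m\,\Xi_{q+1}\wedge\bar\partial\chi_j\wedge g=0 .$$
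On compact subsets of the right half-plane, $\Phi^{-n}$ is a uniform limit of polynomials in $\Phi$. This proves the claim.

By (7), $f=\bar\partial T_j(\kappa f)+T_jg$ on $D_j\cap U_0$. By Lemma 2 we may pass to weak-$*$ limits in $L^\infty$ along a subsequence. We get $f=\bar\partial u_0+g_0$ on $M'\cap U_0$, where $u_0$ is bounded and $g_0$ is bounded and closed on the ball $U_0$. Finally, $g_0$ has an $L^2$ primitive on the ball [H]. ∎

## 4. A parametrix on all scales

### The local operator

For $f\in\mathcal X^s(\mathbb C^n)$, put $f_j=\psi_j*f$ and define
$$\mathcal Tf=\sum_{j\ge1}\phi_j*\big(\kappa\,\mathcal B(\chi_j\kappa f_j)\big)+\sum_{k=1}^{2n}\sum_{j\ge1}\phi^k_j*u_{jk},\qquad u_{jk}=1_{D_j}\,2^{-4j}\partial_{e_k}^4\big(\kappa R_j(\kappa f_j)\big).$$
For $f$ supported in $\overline{U_1}$, define
$$\mathcal Ef=\vartheta*f+\sum_{j\ge1}\phi_j*(1_{D_j}E_jf_j),$$
where
$$E_jg=(1-\kappa^2)g-\bar\partial\kappa\wedge T_j(\kappa g)+\kappa T_j(\bar\partial\kappa\wedge g).$$

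**Proposition 4.**

1. *$\mathcal T:\mathcal X^s(\mathbb C^n)\to\mathcal X^{s+1/2}(\mathbb C^n)$ is bounded for every scale and every $s$.*
2. *If $\operatorname{supp}f\subset\overline{U_1}$, then $\|\mathcal Ef\|_{C^m(\overline{U_1})}\le C_m\|f\|_{H^{-m,2}}$ for all $m$.*
3. *If $f=0$ on $\{\varrho<0\}$, then $\mathcal Tf$ and $\mathcal Ef$ vanish there.*
4. *If $\operatorname{supp}f\subset\overline{U_1}$ and $f$ has good degree, then $f=\bar\partial\mathcal Tf+\mathcal T\bar\partial f+\mathcal Ef$ on $M'\cap U_1$.*
5. *As operators on $L^2(U_1)$, $\mathcal T$ and $\mathcal E$ depend norm-continuously on $\rho'\in C^2$.*

*Proof.* (1) Between the cutoffs, $\mathcal B$ is convolution with a smooth truncation $k_0$ of a kernel homogeneous of degree $1-2n$. Since $\|k_0(\cdot+h)-k_0\|_1\lesssim|h|^{3/4}$, the operator $\kappa\mathcal B\kappa$ maps $L^p$ to $B^{3/4}_{p,\infty}$. By the inequalities (2) and (1), the $j$-th term of the first sum has $B^{s+1/2}_{p,1}$ norm at most
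$$C2^{j(s-1/4)}\|f_j\|_p\lesssim2^{-j/4}\|f\|_{B^s_{p,\infty}}.$$
This is summable in $j$.

For the second sum, fix $k$ and put $a_j=2^{js}\|f_j\|_{L^p(\Sigma_j)}$. By (8),
$$\|2^{j(s+1/2)}u_{jk}\|_{L^p(\Sigma_i)}\lesssim2^{-(j-i)/2}a_j\qquad(i\le j-2),$$
and $u_{jk}$ vanishes outside these layers. Summing over $i$ gives $\|2^{j(s+1/2)}u_{jk}\|_p\lesssim a_j$. Together with (1), this settles the Besov scales.

For $H^{s,p}$, use Young's inequality for sequences and the disjointness of the layers:
$$\Big\|\sum_j2^{j(s+1/2)}|u_{jk}|\Big\|_p^p\lesssim\sum_i\Big(\sum_{j\ge i+2}2^{-(j-i)/2}a_j\Big)^p\lesssim\sum_ja_j^p\le\Big\|\sup_j2^{js}|f_j|\Big\|_p^p .$$
Since $\ell^1\subset\ell^2\subset\ell^\infty$, the inequalities (1) again give the result.

(2) Normalize $\|f\|_{H^{-m,2}}=1$. Then $\|f_j\|_\infty$ grows at most like a power of $2^j$. Outside $2U_1$ we have $|f_j|\le C_l2^{-jl}$ for every $l$. By Lemma 2, the first and third terms of $E_jf_j$ are $O(2^{-jl})$ in $L^\infty(D_j)$ for every $l$. The second term is bounded by a power of $2^j$ and vanishes on $2U_1$. Since $\phi$ is Schwartz, all three contribute $O(2^{-jl})$ in $C^m(\overline{U_1})$ for every $l$.

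(3) By the gradient bound (3),
$$\varrho(z-y)\le\varrho(z)-5\cdot2^{-j}\qquad(y\in2^{-j}\Gamma,\ j\ge0). \tag{10}$$
So $\vartheta*f$ and all the $f_j$ vanish on $\{\varrho<0\}$. The series use only the values of $f_j$ on that set.

(4) By (10), on $\{\varrho<0\}$ the convolutions with $\phi_j$ and $\phi_j^k$ use only values on $\{\varrho\le-5\cdot2^{-j}\}\subset D_j$. We may therefore move derivatives across these convolutions. Lemma 1 gives
$$\mathcal Tf=\sum_j\phi_j*\big(\kappa T_j(\kappa f_j)\big)\quad\text{on }\{\varrho<0\}.$$
Applying (7) to $\kappa f_j$ gives
$$f_j=\bar\partial\big(\kappa T_j(\kappa f_j)\big)+\kappa T_j(\kappa\,\bar\partial f_j)+E_jf_j\quad\text{on }D_j .$$
Now use $\bar\partial f_j=\psi_j*\bar\partial f$, convolve with $\phi_j$, and sum by Lemma 1.

(5) By the estimates above, the $j$-th summands have $L^2$ operator norm $O(2^{-j/2})$, uniformly in $\rho'$. So it suffices to treat a fixed $j$. When $\rho'$ converges in $C^2$, the functions $\chi_j$ converge in $C^1$, the maps $w$ converge in $C^\infty$, and $1_{D_j}$ converges almost everywhere. On the relevant set, $|\Phi|$ and $|v|$ are bounded below by (9). By dominated convergence, the kernel of each summand converges in $L^2(U_1\times U_1)$. ∎

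### Globalization

From here through §6 we write $d=\bar\partial$. A linear map between spaces $\mathcal D^k(M')$ has **order $a$** if it is bounded $\mathcal X^s\to\mathcal X^{s-a}$ for every scale and every $s$. Orders add under composition, and $d$ has order $1$.

Cover $bM$ by finitely many balls $U_0$. Choose the corresponding charts $U\Subset X_0$ so that those of type $+$ are disjoint from those of type $-$. Add charts relatively compact in $M$, called type $0$, to cover $\overline M$. On these, put $\mathcal T=\mathcal B$ and $\mathcal E=0$, and call every degree good. Between cutoffs, $\mathcal B$ is a classical pseudodifferential operator of order $-1$.

Take smooth $\theta_\nu\ge0$ and $\tilde\theta_\nu$, compactly supported in the members of this cover, with $\sum\theta_\nu=1$ near $\overline M$ and $\tilde\theta_\nu=1$ near $\operatorname{supp}\theta_\nu$. Set
$$Tf=\sum_\nu\tilde\theta_\nu\mathcal T_\nu(\theta_\nu f),\qquad T=T^++T^0+T^-,$$
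where the terms are grouped by type. By Proposition 4, these operators are well defined on $\mathcal D^k(M')$. The operators $T^\pm$ have order $-1/2$, and $T^0$ has order $-1$.

In a good degree, the $\nu$-th term contributes $\theta_\nu f-K_\nu f$ to $(dT+Td)f$, where
$$K_\nu f=\tilde\theta_\nu\mathcal E_\nu(\theta_\nu f)-d\tilde\theta_\nu\wedge\mathcal T_\nu(\theta_\nu f)+\tilde\theta_\nu\mathcal T_\nu(d\theta_\nu\wedge f).$$
This operator has order $-1/2$. The degree $q$ is good in every chart. We have thus proved the following.

**Proposition 5.** *With bounds uniform in $M'$:*

1. *In degree $q$, $A:=dT+Td=I-K$, where $K$ has order $-1/2$. Moreover $K$ is induced by a compact operator on $L^2(X_0)$ that depends norm-continuously on $\rho'$.*
2. *$A^+:=dT^++T^+d$ has order $0$ in degrees $\ge q$, and $A^-:=dT^-+T^-d$ has order $0$ in degrees $\le q$.*

Removing the error $K$ will produce the operator $TdT$, which is only of order $0$. The next lemma recovers the missing half derivative.

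**Lemma 6.** *In degree $q$, $dTdT=dY_q+Y_{q+1}d$, where $Y_q,Y_{q+1}$ have order $-1/2$, uniformly in $M'$.*

*Proof.* By disjointness of the charts, $T^+dT^-=T^-dT^+=0$. Hence every nonzero term of
$$Y^0=TdT-T^+dT^+-T^-dT^-$$
contains $T^0$, so $Y^0$ has order $-1/2$. Since $dT^\pm d=dA^\pm=A^\pm d$, we have $dT^-dT^-=dA^-T^-$ and
$$dT^+dT^+=dT^+A^+-dT^+T^+d=dT^+A^++(T^+A^+-A^+T^+)d .$$
Take $Y_q=Y^0+A^-T^-+T^+A^+$ and $Y_{q+1}=T^+A^+-A^+T^+$. Here $A^-$ occurs only in degree $q-1$, and $A^+$ only in degrees $q$ and $q+1$. So Proposition 5(2) applies. ∎

## 5. The cohomology

Let $Z\subset\mathcal D^q$ be the space of closed forms.

**Lemma 7.** *Let $\mathcal K$ have order $-1/2$ on $\mathcal D^q(M')$. Suppose that $\mathcal KZ\subset Z$ and that $I-\mathcal K$ is injective on $L^2$. Then $G=(I-\mathcal K)^{-1}$ exists on $\mathcal D^q$, $GZ\subset Z$, and $G-I$ has order $-1/2$. The bounds depend only on those of $\mathcal K$ and on $\|G\|_{L^2\to L^2}$.*

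*Proof.* Every solution of $f=\mathcal Kf$ is smooth on $\overline{M'}$, hence zero. By Rellich's theorem, $\mathcal K$ is compact on each $H^{s,2}$ and on its closed subspace $Z\cap H^{s,2}$. The Fredholm alternative makes $I-\mathcal K$ bijective on both. Next,
$$G=\sum_{k<2m}\mathcal K^k+\mathcal K^mG\,\mathcal K^m .$$
Given $\mathcal X^s$, for large $m$ the operator $\mathcal K^m$ maps $\mathcal X^s\to L^2$ and $L^2\to\mathcal X^s$. So $G$ has order $0$, and $G-I=\mathcal KG$ has order $-1/2$. ∎

Call an operator *finite smoothing* if it is a finite sum $\sum\lambda_i(\cdot)u_i$, where $u_i\in C^\infty(\overline M)$ and each $\lambda_i$ is continuous on every $H^{s,2}$. Such operators have every order. They remain finite smoothing after composition with operators of finite order.

**Lemma 8.** *On $M$ there are a finite smoothing projection $\mathcal H_0$ with $d\mathcal H_0=0$ and $\mathcal H_0d=0$, finite smoothing operators $F_q,F_{q+1}$, and operators $Q_q,Q_{q+1}$ of order $0$, such that in degree $q$*
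$$I=dQ_q+Q_{q+1}d+\mathcal H_0, \tag{11}$$
*and $A+dF_q+F_{q+1}d+\mathcal H_0$ is invertible on $L^2(M)$.*

*Proof.* The spaces $\ker A^m$ consist of forms smooth on $\overline M$. By Riesz theory they stabilize at a finite-dimensional space $E=\ker A^m$, and $H^{s,2}=E\oplus A^mH^{s,2}$ for all $s$. The resulting projections onto $E$ are compatible. They define a finite smoothing projection $\Pi$ that commutes with $A$. The same decomposition applied to $Z\cap H^{s,2}$ shows that $\Pi Z\subset Z$.

The operator $A+\Pi$ is injective, so Lemma 7 applies to it. Put $G_0=(A+\Pi)^{-1}(I-\Pi)$. Then $G_0Z\subset Z$, $G_0A=I-\Pi$ and $G_0=AG_0^2$. Since $A=dT$ on $Z$, we get $G_0dT=dTG_0^2dT$. Hence
$$I-\Pi=dL_q+L_{q+1}d,\qquad L_q=TG_0^2dT,\quad L_{q+1}=G_0T.$$
In particular,
$$\Pi d=d(I-L_qd),\qquad d\Pi=(I-dL_{q+1})d. \tag{12}$$

Let $E_0=\Pi d\,\mathcal D^{q-1}\subset E\cap Z$. Write $E=E_0\oplus E_1\oplus E_2$ with $E_0\oplus E_1=E\cap Z$, and split $\Pi=\Pi_0+\Pi_1+\Pi_2$ accordingly.

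By density and finite dimensionality, $E_0=\Pi d\,C^\infty(\overline M)$. By (12), the elements of $E_0$ have smooth primitives. So $\Pi_0=dF_q$ with $F_q$ finite smoothing.

Since $d$ is injective on $E_2$, pairing with suitable test forms gives a finite smoothing operator $J$ with $Jd=I$ on $E_2$. By (12), $\Pi_2=Jd\Pi=F_{q+1}d$, where $F_{q+1}=J(I-dL_{q+1})$.

Finally put $\mathcal H_0=\Pi_1$ and $Q_k=L_k+F_k$. Then $\Pi=dF_q+F_{q+1}d+\mathcal H_0$, and all the assertions follow. ∎

Lemma 8 applies to every $C^2$ $a_q$ domain. It shows that $\mathbb H(M):=Z/d\mathcal D^{q-1}$ is isomorphic to the range of $\mathcal H_0$. So this space is finite dimensional, and each class has a representative in $C^\infty(\overline M)$.

**Lemma 9.** *Every class in $\mathbb H(M)$ has a representative that is smooth and closed near $\overline M$. The natural map $\mathbb H(M)\to H^q(M,V)$ is bijective. For small $t>0$, the restriction $\mathbb H(M)\to\mathbb H(M_{-t})$ is injective.*

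*Proof.* Let $\theta_1,\dots,\theta_m$ be the cutoffs belonging to boundary charts. For small $\tau>0$, the sets
$$M^\nu=\{z\in X_0:\rho<\tau(\theta_1+\dots+\theta_\nu)\}$$
are $a_q$ domains and $\delta$-perturbations of $M$. We have $M^0=M$ and $M^m\supset\overline M$.

Represent a class of $\mathbb H(M^{\nu-1})$ by a smooth form $f$. Let $u$ be its local primitive in the $\nu$-th chart, given by Lemma 3. Then $f-d(\tilde\theta_\nu u)$ is in $L^2$ and vanishes near $\operatorname{supp}\theta_\nu$. It therefore extends by zero to a closed $L^2$ form on $M^\nu$. So each restriction $\mathbb H(M^\nu)\to\mathbb H(M^{\nu-1})$ is onto, which proves the first assertion.

Dolbeault cohomology can be computed with distributions. For small $t>0$ we therefore have restriction maps
$$H^q(M_t,V)\to\mathbb H(M)\to H^q(M,V)\to\mathbb H(M_{-t})\to H^q(M_{-t},V).$$
We have just shown that the first map is onto. By (AG), the composite of the first two maps is bijective, and so is the composite of the last two. The remaining assertions follow. ∎

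## 6. Proof of Theorem A

**Step 1: a projection independent of $M'$.** By Lemma 9, choose smooth closed forms $h_i$ near $\overline M$ whose classes form a basis of $\mathbb H(M)$. Their classes remain independent in $\mathbb H(M_{-t})$ for a small fixed $t>0$.

Apply Lemma 8 to $M_{-t}$ and compose its projection with suitable linear functionals. This gives functionals $\ell_i$ that are continuous on every $H^{s,2}(M_{-t})$, vanish on exact forms, and satisfy $\ell_i(h_k)=\delta_{ik}$. Put $\mathcal H=\sum\ell_i(\cdot)h_i$. For small $\delta$ this operator is defined on every $M'$, and
$$\mathcal H^2=\mathcal H,\qquad d\mathcal H=0,\qquad\mathcal Hd=0.$$

On $M$, the operator $\mathcal H$ induces the identity of $\mathbb H(M)$, so $\mathcal H_0\mathcal H\mathcal H_0=\mathcal H_0$. Using (11) twice,
$$\mathcal H=\mathcal HQ_{q+1}d+\mathcal H\mathcal H_0=\mathcal HQ_{q+1}d+dQ_q\mathcal H\mathcal H_0+\mathcal H_0 .$$
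Hence, after changing the finite smoothing operators $F_q,F_{q+1}$ of Lemma 8, the operator
$$\mathcal A=A+dF_q+F_{q+1}d+\mathcal H \tag{13}$$
is invertible on $L^2(M)$.

Test forms compactly supported in $M$ separate the points of the Hilbert space $H^{-1,2}(M)$, so they are dense in its dual. Approximate the functionals in $F_q$ and $F_{q+1}$ by such test forms. This changes $\mathcal A$ arbitrarily little in $L^2$ operator norm, so $\mathcal A$ remains invertible. Extend the finitely many smooth output forms of $F_q,F_{q+1}$ to $X_0$, with compact support.

For small $\delta$, the fixed operators $F_q,F_{q+1},\mathcal H$ now act on every $M'$, with uniform bounds of every order.

**Step 2: uniform invertibility.** Define $\mathcal A=I-\mathcal K$ on $M'$ by (13), using the operator $A$ of $M'$. Then $\mathcal K$ has order $-1/2$ uniformly, and $\mathcal KZ\subset Z$.

By Proposition 5, $\mathcal K$ is induced by a compact operator $\tilde{\mathcal K}_{\rho'}$ on $L^2(X_0)$ that depends norm-continuously on $\rho'$. (For this purpose we cut off the $h_i$ outside a neighbourhood of $\overline M$.) As $\rho'\to\rho$, multiplication by $1_{M'}$ converges strongly to multiplication by $1_M$. These multiplications are self-adjoint and $\tilde{\mathcal K}_\rho$ is compact. Therefore
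$$I-1_{M'}\tilde{\mathcal K}_{\rho'}1_{M'}\longrightarrow I-1_M\tilde{\mathcal K}_\rho1_M\quad\text{in operator norm.}$$
The left side is $\mathcal A\oplus I$ on $L^2(M')\oplus L^2(X_0\setminus M')$, and the right side is invertible by Step 1.

So for small $\delta$, the inverse $G=\mathcal A^{-1}$ exists on $L^2(M')$ and is uniformly bounded. By Lemma 7, $GZ\subset Z$, and $G-I$ has order $-1/2$ uniformly in $M'$.

**Step 3: the formula.** Put $S_k=T+F_k$, so that $\mathcal A=dS_q+S_{q+1}d+\mathcal H$. For $g\in Z$, the form $Gg$ is closed, so
$$g=\mathcal AGg=dS_qGg+\mathcal HGg.$$
Applying $\mathcal H$ gives $\mathcal Hg=\mathcal HGg$. Thus $g=dS_qGg+\mathcal Hg$ for all $g\in Z$.

Given $f\in\mathcal D^q(M')$, apply this to the closed form
$$g=f-GS_{q+1}df=G(dS_q+\mathcal H)f.$$
We obtain
$$f=dS_qG^2(dS_q+\mathcal H)f+(I-\mathcal H)GS_{q+1}df+\mathcal Hf .$$
The operator $S_q-T$ is smoothing and $G^2-I$ has order $-1/2$. It follows that $S_qG^2(dS_q+\mathcal H)-TdT$ has order $-1/2$. With $Y_q,Y_{q+1}$ from Lemma 6, define
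$$P_q=S_qG^2(dS_q+\mathcal H)-TdT+Y_q,\qquad P_{q+1}=(I-\mathcal H)GS_{q+1}+Y_{q+1}.$$
Both operators have order $-1/2$ uniformly in $M'$, and $I=dP_q+P_{q+1}d+\mathcal H$. This proves parts 1 and 2.

The formula and the identity $\mathcal Hd=0$ show that the classes of the $h_i$ form a basis of $\mathbb H(M')$. By Lemma 9 applied to $M'$, they form a basis of $H^q(M',V)$. This proves part 3. ∎

## 7. Proof of Theorem B

**Normalization.** Fix a boundary point and a local holomorphic frame of $V$. We use forms with only a first component in this frame, and we test only the first component of the formula.

After multiplying $\rho$ by a positive function and changing holomorphic coordinates, we have
$$\rho=\operatorname{Re}z_n+\sum_{j<n}\lambda_j|z_j|^2+|z_n|^2+o(|z|^2),\qquad\lambda_1\le\dots\le\lambda_{n-1}.$$
Work in a ball $U$ on which the remainder is at most $|z|^2/2$ in absolute value. Put
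$$\pi_\epsilon(w)=(\sqrt\epsilon\,w',\epsilon w_n),\qquad\rho_0(w)=\operatorname{Re}w_n+\sum_{j<n}\lambda_j|w_j|^2.$$
Then $\epsilon^{-1}\rho\circ\pi_\epsilon\to\rho_0$ locally uniformly. Moreover, for fixed $R$ and small $\epsilon$,
$$\pi_\epsilon(w)\in M\cap U\ \text{ and }\ |w'|\le R\quad\Longrightarrow\quad\rho_0(w)\le1. \tag{14}$$
Indeed, if $|z_n|\ge R\sqrt\epsilon$, the term $|z_n|^2$ dominates the remainder. Otherwise the remainder is $o(\epsilon)$.

**A scaled inequality.** Fix an integer $m>r+\sigma+\eta$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and write $\|F\|_*=\|\chi(\rho_0)F\|_{C^m(\mathbb C^n)}$. Fix $\kappa\in C_c^\infty(U)$ equal to $1$ near $0$. For $a\in C_c^\infty(\mathbb C^{n-1})$, let
$$F=e^{w_n}a(w')\,d\bar w_1\wedge\dots\wedge d\bar w_q,\qquad f_\epsilon=\epsilon^{q/2}\kappa\,(\pi_\epsilon^{-1})^*F .$$
Neither $F$ nor $\bar\partial F$ contains $d\bar w_n$. By (14) and interpolation between $C^0$ and $C^m$, for small $\epsilon$,
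$$\|f_\epsilon\|_{\Lambda^r(M)}\le C\epsilon^{-r}\|F\|_*,\qquad\|\bar\partial f_\epsilon\|_{\Lambda^r(M)}\le C\epsilon^{-r}\big(\epsilon^{-1/2}\|\bar\partial F\|_*+\|F\|_*\big).$$

Let $\Delta$ be the difference operator with step $i\pi$ in $w_n$. It commutes with $\bar\partial$, and $\Delta F=-2F$. Let $\varphi$ be a smooth $(n,n-q)$-form compactly supported in $\{\rho_0<0\}$. If $u$ has degree $k$ and $0<s<m$, then for small $\epsilon$,
$$|\Delta^m\pi_\epsilon^*u|\le C\epsilon^{k/2+s}\|u\|_{\Lambda^s(M)}\quad\text{on }\operatorname{supp}\varphi .$$
Apply $\epsilon^{-q/2}\Delta^m\pi_\epsilon^*$ to the homotopy formula for $f_\epsilon$, pair with $\varphi$, and integrate by parts in the first term. This gives
$$\Big|\int F\wedge\varphi\Big|\le C\epsilon^{\sigma-1/2}\big(\|F\|_*\|\bar\partial\varphi\|_{L^1}+\|\bar\partial F\|_*\|\varphi\|_{L^1}\big)+C(\epsilon^\sigma+\epsilon^\eta)\|F\|_*\|\varphi\|_{L^1},$$
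with $C$ independent of $a$ and $\varphi$.

If $\sigma>1/2$, letting $\epsilon\to0$ gives $\int F\wedge\varphi=0$ for all $a$ and $\varphi$, which is false. So $\sigma=1/2$, and
$$\Big|\int F\wedge\varphi\Big|\le C\big(\|F\|_*\|\bar\partial\varphi\|_{L^1}+\|\bar\partial F\|_*\|\varphi\|_{L^1}\big). \tag{15}$$

**Necessity of $a_q$.** Suppose that $a_q$ fails at the point. Then $\lambda_j\le0$ for $j\le q$, and $\lambda_j\ge0$ for $q<j<n$. Put
$$\mu_-=\sum_{j\le q}\lambda_j|w_j|^2,\qquad\mu_+=\sum_{q<j<n}\lambda_j|w_j|^2,\qquad\mu=\mu_+-\mu_-=\sum_{j<n}|\lambda_j||w_j|^2 .$$
Choose a nonzero function $\gamma\ge0$ in $C_c^\infty((-2,-1))$. The forms
$$F_0=e^{w_n+2\mu_-}\,d\bar w_1\wedge\dots\wedge d\bar w_q,$$
$$\varphi_0=\gamma(\rho_0)\,e^{-w_n-2\mu_+}\,\bar\partial\rho_0\wedge d\bar w_{q+1}\wedge\dots\wedge d\bar w_{n-1}\wedge dw_1\wedge\dots\wedge dw_n$$
are $\bar\partial$-closed. Their exponential factors have moduli $e^{\rho_0-\mu}$ and $e^{-\rho_0-\mu}$. The product $F_0\wedge\varphi_0$ is a nonzero constant times $\gamma(\rho_0)e^{-2\mu}\,dV$.

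Take nonnegative cutoffs $\beta,\beta_1$ equal to $1$ near the origin, and for $R\ge1$ set
$$F=\beta(w'/R)F_0,\qquad\varphi=\beta(w'/R)\,\beta_1(\operatorname{Im}w_n/R)\,\varphi_0 .$$
Differentiation produces polynomial factors only in the variables $w_j$ with $\lambda_j\ne0$, and $e^{-\mu}$ absorbs them. Let $k$ be the number of zero eigenvalues. Integrating in the coordinates $(w',\operatorname{Im}w_n,\rho_0)$, we find
$$\|F\|_*\lesssim1,\qquad\|\bar\partial F\|_*\lesssim R^{-1},\qquad\|\varphi\|_{L^1}\lesssim R^{2k+1},\qquad\|\bar\partial\varphi\|_{L^1}\lesssim R^{2k},$$
whereas $|\int F\wedge\varphi|\gtrsim R^{2k+1}$. This contradicts (15) as $R\to\infty$. ∎
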